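\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\md}{\mbox{-}{\rm mod}}
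\newcommand{\Md}{\mbox{-}{\rm Mod}}
\newcommand{\sMd}{\mbox{-}\underline{\rm Mod}}
\newcommand{\lW}{{}^\perp\W}

\title[Hereditary replacements]{Hereditary replacements and \\ intrinsically exceptional model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known non-hereditary abelian model structures on modules have the same weak equivalences as hereditary ones. We decide whether this is always so. For finitely generated modules over an Artin algebra, or over any finite algebra over a complete local ring, it is: the classes of trivial objects are characterized by the Hom-finiteness of a Verdier quotient, and every Hovey triple is obtained from Gillespie's construction. For arbitrary modules it is not: in every positive characteristic there is a finite group algebra with a cofibrantly generated abelian model structure whose weak equivalences belong to no hereditary one. Moreover, over every field there is a selfinjective algebra of dimension $36$ with an abelian model structure such that all abelian model structures with the same weak equivalences are exceptional.

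\vskip5pt
{\it Keywords and phrases.} Hovey triple, hereditary replacement, exceptional model structure, Verdier quotient, Tate cohomology, Nakayama algebra.

\vskip5pt
2020 Mathematics Subject Classification. 18N40, 18G25, 18G65, 18G80, 16G50, 20C20.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Hereditary replacements}

An abelian model structure is encoded by its Hovey triple $(\C,\F,\W)$ of cofibrant, fibrant and trivial objects (\cite{Hov02}, \cite{Gil11}). Its weak equivalences, and hence its homotopy theory, depend only on $\W$. Most of the subject concerns hereditary triples. For these, $\C\cap\F$ is a Frobenius category with projective objects $\C\cap\F\cap\W$, and the homotopy category is its stable category.

Non-hereditary abelian model structures with nonzero homotopy category were constructed only recently, by J. Gillespie \cite{Gil26}. Then C. Zhang and P. Zhang \cite{ZZ26} discovered {\it exceptional} Hovey triples, for which the Frobenius description above fails, and determined when they exist over two families of Nakayama algebras.

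All these examples are made in one way. One starts from an injective or a projective model structure, which is hereditary, keeps $\W$, and changes $\C$ and $\F$ (Theorem \ref{gil}). So the model structures are new, but their homotopy theories are not. This leaves a basic question: {\it does a non-hereditary model structure ever define a homotopy theory on its category which no hereditary one defines?}

\vskip5pt
\noindent{\bf Definition.} {\it $(1)$ A \emph{hereditary replacement} of a Hovey triple $(\C,\F,\W)$ is a hereditary Hovey triple $(\C',\F',\W)$ in the same category.

$(2)$ A Hovey triple $(\C,\F,\W)$ is \emph{intrinsically exceptional}, if every Hovey triple $(\C',\F',\W)$ in the same category is exceptional.}

\vskip5pt
An intrinsically exceptional triple has no hereditary replacement. We answer the question both in the category $A\md$ of finitely generated modules and in the category $A\Md$ of all modules. The two answers are opposite.

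\subsection{Finitely generated modules}

Let $R$ be a commutative noetherian complete semilocal ring, and $A$ a module-finite $R$-algebra. This includes all Artin algebras and all orders over complete local rings.

\vskip5pt
\noindent{\bf Theorem A} (Theorem \ref{small}). {\it $(1)$ Every Hovey triple $(\C,\F,\W)$ in $A\md$ has a hereditary replacement, namely $(\lW, A\md,\W)$.

$(2)$ A thick subcategory $\W$ of $A\md$ is the class of trivial objects of a Hovey triple if and only if $A\in\W$, every module embeds into a module in $\W$, and the Hom-modules of $D^b(A\md)/\thick\W$ are finitely generated over $R$.

$(3)$ For such a $\W$, the Hovey triples $(\C,\F,\W)$ are in one-to-one correspondence with the complete cotorsion pairs $(\cS,\F)$ satisfying $\cS\subseteq\W$.}

\vskip5pt
The relation of projective model structures to covariantly finite thick subcategories and Gorenstein-projective modules goes back to \cite{AR91}, \cite{BR07} and \cite{BK08}, and (3) follows from (1) and \cite{Gil26}. What is new is that an arbitrary Hovey triple forces $\W$ to be covariantly finite. The reason is a representability property of Hom-finite functors, in the spirit of \cite{BV03}. We prove it by adapting Schlessinger's construction of a hull \cite{Sch68}.

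\vskip5pt
\noindent{\bf Corollary B} (Corollary \ref{consequences}). {\it $(1)$ Over an Artin algebra, every Hovey triple in $A\md$ is obtained by Gillespie's construction from an injective cotorsion pair.

$(2)$ Over a connected symmetric Artin algebra, the only Hovey triple in $A\md$ with $\W\ne A\md$ is the standard one, whose trivial objects are the projective modules.

$(3)$ If $R$ is a commutative complete local ring and $R\md$ has a Hovey triple with $\W\neq R\md$, then $R$ is Gorenstein and $\W$ consists of the modules of finite projective dimension.

$(4)$ An Artin algebra $A$ is virtually Gorenstein if and only if the Verdier quotient $D^b(A\md)/\thick(A\oplus DA)$ is Hom-finite.}

\subsection{Model structures without hereditary replacement}

For arbitrary modules Theorem A(1) fails, already over very familiar algebras. Let $k$ be any field.

\vskip5pt
\noindent{\bf Theorem C} (Theorem \ref{big}, Corollary \ref{groups}). {\it Let $N$ be a finite-dimensional selfinjective $k$-algebra with a nonzero finite-dimensional periodic module $P$ such that $\Ext^1_N(P,P)=0$. Put $A=N[x,y]/(x^e,y^e)$ with $e\ge2$. Then $A\Md$ has a cofibrantly generated Hovey triple without hereditary replacement.

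This applies to each Nakayama algebra $N=kC_n/J^t$ with $n,t\ge2$. If $k$ has characteristic $p>0$, it also shows that $k\Gamma\Md$ has such a triple, where
\[
\Gamma=(\mathbb Z/p)^2\times D_{2p}\quad(p\text{ odd}),\qquad
\Gamma=(\mathbb Z/2)^2\times SL_2(\mathbb F_3)\quad(p=2).
\]}

The class $\W$ is cut out by a torsion condition in the direction of $x$ and a completeness condition in the direction of $y$. This is suggested by the notions of support and cosupport of Benson, Iyengar and Krause \cite{BIK12}, though we use none of their results. The first condition behaves badly under products, and the second under coproducts. A gap in the cohomology of $P$ allows both to be imposed by non-hereditary cotorsion pairs. A hereditary cotorsion pair is too large to fit into that gap.

\subsection{Intrinsically exceptional model structures}

The failure of the Frobenius description in \cite{ZZ26} can always be repaired by changing $\C$ and $\F$. In general it cannot.

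\vskip5pt
\noindent{\bf Theorem D} (Theorem \ref{intrinsic}). {\it Let $A=(kC_3/J^3)[x,y]/(x^2,y^2)$. Then $A\Md$ has a cofibrantly generated Hovey triple which is intrinsically exceptional.}

\vskip5pt
The proof uses three cyclically orthogonal classes of modules. For $kC_3/J^3$ itself, one of them is the class of trivial objects in \cite[Subsection 3.7]{ZZ26}; together they form a periodic version of the polygons of recollements of Iyama, Kato and Miyachi \cite{IKM16}. Theorems C and D concern model structures on the given category. We make no claim about Quillen equivalences with model structures on other categories.

\subsection{Organisation}

Notation and known results are collected in \S2. Theorem A and Corollary B are proved in \S3, Theorem C in \S4, and Theorem D in \S5. Two technical lemmas are proved in the Appendix, \S6.

\section{\bf Preliminaries}

\subsection{Hovey triples}

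We work in $A\Md$, or in $A\md$ with $A$ noetherian. Orthogonal classes $\mathcal X^\perp$ and ${}^\perp\mathcal X$ are taken with respect to $\Ext^1$. A class is {\it thick} if it is closed under direct summands and has the two-out-of-three property for short exact sequences. A cotorsion pair $(\mathcal X,\mathcal Y)$ is {\it hereditary} if $\Ext^i(\mathcal X,\mathcal Y)=0$ for all $i\ge1$.

A {\it Hovey triple} $(\C,\F,\W)$ consists of a thick class $\W$ and two complete cotorsion pairs $(\C\cap\W,\F)$ and $(\C,\F\cap\W)$. It is {\it hereditary} if both pairs are. It is {\it exceptional} (\cite{ZZ26}) unless $\C\cap\F$ is a Frobenius category whose projective objects are exactly those of $\C\cap\F\cap\W$.

The homotopy category $\mathsf{Ho}$ of any Hovey triple is triangulated, and the localization functor $\gamma$ sends short exact sequences to distinguished triangles, naturally (\cite[Section 6]{NP19}). One has $\gamma Y=0$ if and only if $Y\in\W$. For $X\in\C$ and $Y\in\F$, the map $\Hom(X,Y)\to\Hom_{\mathsf{Ho}}(\gamma X,\gamma Y)$ is surjective. A triple in $A\Md$ is cofibrantly generated if each of its two cotorsion pairs is generated by a set (\cite[Section 6]{Hov02}).

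\begin{lemma}\label{recognition}
Let $\W$ be thick, and let $(\C,\V)$ and $(\C\cap\W,\F)$ be complete cotorsion pairs with $\V\subseteq\W$. Then $(\C,\F,\W)$ is a Hovey triple.
\end{lemma}

\begin{proof}
Clearly $\V\subseteq\F\cap\W$. For $Y\in\F\cap\W$ take $0\to Y\to V\to C\to0$ with $V\in\V$ and $C\in\C$. Then $C\in\C\cap\W$, so the sequence splits and $Y\in\V$.
\end{proof}

\begin{theorem}[{Gillespie \cite[Section 3]{Gil26}}]\label{gil}
Let $\W$ be a thick class in an exact category.

$(1)$ Suppose that there are enough injective objects, all lying in $\W$, and that $(\W,\W^\perp)$ is a complete cotorsion pair. Then each complete cotorsion pair $(\C,\V)$ with $\V\subseteq\W$ gives a Hovey triple $(\C,(\C\cap\W)^\perp,\W)$.

$(1')$ Suppose that there are enough projective objects, all lying in $\W$, and that $(\lW,\W)$ is a complete cotorsion pair. Then each complete cotorsion pair $(\cS,\F)$ with $\cS\subseteq\W$ gives a Hovey triple $({}^\perp(\F\cap\W),\F,\W)$.
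\end{theorem}

The next lemma is a standard use of purity; compare \cite{HJ08}.

\begin{lemma}\label{kernel}
Let $\Theta:A\Md\to{\rm Ab}$ be an additive functor commuting with direct limits. If $\mathcal X=\{Y\mid\Theta Y=0\}$ contains $A$ and is closed under extensions, then $(\mathcal X,\mathcal X^\perp)$ is a complete cotorsion pair generated by a set.
\end{lemma}

\begin{proof}
Pure exact sequences are direct limits of split ones, so $\Theta$ is exact on them. Thus $\mathcal X$ is closed under pure submodules, pure quotients and direct limits. Every module is the union of a continuous chain of pure submodules whose factors have cardinality at most $|A|+\aleph_0$. Hence $\mathcal X$ is the class of modules filtered by its members of at most that cardinality, and it is closed under summands. Now apply the theorem of Eklof and Trlifaj \cite{ET01}.
\end{proof}

\subsection{Stable categories}

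Let $A$ be a finite-dimensional selfinjective algebra. The stable category $A\sMd$ is triangulated, with suspension $\Sigma=\Omega^{-1}$. It is the Verdier quotient of $D^b(A\Md)$ by the bounded complexes of projective modules (\cite{KV87}). Put
\[\tExt^i_A(X,Y)=\sHom_A(X,\Sigma^iY),\qquad i\in\mathbb Z.\]
This equals $\Ext_A^i(X,Y)$ for $i\ge1$, and it commutes with products in $Y$. If $X$ is finite-dimensional, it also commutes with direct limits in $Y$. A module $P$ is {\it periodic} if its minimal syzygy $\Omega^dP$ is isomorphic to $P$ for some $d\ge1$.

\section{\bf Hovey triples of finitely generated modules}

In this section $R$ is a commutative noetherian complete semilocal ring with radical $\m$, and $A$ is a module-finite $R$-algebra. So $A$ is semiperfect and $A\md$ is Krull--Schmidt. All modules are finitely generated. Call a class $\W$ {\it admissible} if it is thick, $A\in\W$, and every module embeds into a module in $\W$. Over an Artin algebra the last condition says that $\W$ contains the injective modules.

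\begin{theorem}\label{small}
For a class $\W\subseteq A\md$ the following are equivalent.

$(1)$ $\W$ is the class of trivial objects of a Hovey triple.

$(2)$ $(\lW,A\md,\W)$ is a hereditary Hovey triple.

$(3)$ $\W$ is admissible and covariantly finite.

$(4)$ $\W$ is admissible, and the Hom-modules of $D^b(A\md)/\thick\W$ are finitely generated over $R$.

In this case $(\C,\F,\W)\mapsto(\C\cap\W,\F)$ is a bijection from the Hovey triples with trivial class $\W$ to the complete cotorsion pairs $(\cS,\F)$ with $\cS\subseteq\W$. The homotopy category of each of these triples is equivalent to $D^b(A\md)/\thick\W$.
\end{theorem}

\subsection{Universal elements}

Let $(H^i)_{i\in\mathbb Z}$ be an {\it exact $\delta$-functor} from $A\md$ to $R\md$, i.e., a family of $R$-linear functors with natural long exact sequences. Put $H=H^0$. A {\it pair} $(Y,v)$ is a module $Y$ with an element $v\in H(Y)$. A morphism $(Y,v)\to(X,u)$ is a homomorphism $g$ with $g_*v=u$.

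\begin{proposition}\label{universal}
There is a pair $(X,u)$ such that every morphism of pairs $(Y,v)\to(X,u)$ has a right inverse which is a morphism of pairs.
\end{proposition}

\begin{proof}
Call $(X,u)$ {\it minimal} if $u$ does not come from $H(X')$ for any proper submodule $X'$. Every morphism into a minimal pair is surjective. Since $H$ is half exact, $(X,u)$ is minimal if and only if $f_*u\neq0$ for each nonzero homomorphism $f$ from $X$ to a simple module.

\vskip5pt
{\bf Claim 1.} Every pair $(Y,v)$ receives a morphism from a minimal pair.

Consider the submodules $K\subseteq Y$ such that $v$ maps to zero in $H(Y/K)$. By Lemma \ref{continuity} they are closed under intersections of chains, so there is a minimal one, $K$. Then $v$ comes from some $u\in H(K)$, and $(K,u)$ is minimal.

\vskip5pt
{\bf Claim 2.} The length of ${\rm top}\,X$ is bounded as $(X,u)$ runs over the minimal pairs.

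For $S$ simple, the $R$-linear map $\Hom_A(X,S)\to H(S)$, $f\mapsto f_*u$, is injective. The module $H(S)$ is finitely generated and killed by $\m$, so it has finite length. As there are only finitely many simple modules, the claim follows.

\vskip5pt
Choose a minimal pair $(X_0,u_0)$ whose top has the largest possible length. Write $X_0=P/K_0$, where $P$ is a projective cover. Consider all $(K,u)$ with $K\subseteq K_0$ and $u\in H(P/K)$ mapping to $u_0$. Each such pair $(P/K,u)$ is minimal, because every map from $P/K$ to a simple module factors through $X_0$. Declare $(K',u')\ge(K,u)$ if $K'\subseteq K$ and $u'$ maps to $u$. By Lemma \ref{continuity} every chain has an upper bound. Let $(K,u)$ be maximal, and put $X=P/K$.

Let $g:(Y,v)\to(X,u)$ be a morphism. By Claim 1 it suffices to show that $g$ is invertible when $(Y,v)$ is minimal. In that case $g$ is surjective, and it is bijective on tops by the choice of $X_0$. So a lift $P\to Y$ of $P\to X$ is surjective. Thus $Y\cong P/K'$ with $(K',v)\ge(K,u)$. By maximality $K'=K$.
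\end{proof}

\subsection{From finiteness to approximations}

\begin{proposition}\label{approx}
Let $\T$ be a triangulated category, and $\gamma:A\md\to\T$ an additive functor sending short exact sequences naturally to distinguished triangles. Put $\W=\{Y\mid\gamma Y=0\}$. Assume that

{\rm(i)} $\W$ is admissible$;$

{\rm(ii)} $\Hom_\T(T,\gamma Y)$ is a finitely generated $R$-module for all $T$ and $Y$, where $R$ acts through $Y;$

{\rm(iii)} $\Hom_A(X,Y)\to\Hom_\T(\gamma X,\gamma Y)$ is surjective for all $X\in\lW$ and all $Y$.

\noindent Then $(\lW,\W)$ is a complete cotorsion pair.
\end{proposition}

\begin{proof}
Fix a module $M$. Apply Proposition \ref{universal} to $H^i(Y)=\Hom_\T(\Sigma^{-i}\gamma M,\gamma Y)$. This gives a module $X$ and a morphism $u:\gamma M\to\gamma X$.

If $0\to W\to Y\to X\to0$ is exact with $W\in\W$, then $H(Y)\cong H(X)$. So $u$ lifts to $H(Y)$, and the sequence splits. Hence $X\in\lW$.

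The projection $(X\oplus M,(u,{\rm Id}_{\gamma M}))\to(X,u)$ has a right inverse. Its second component is a map $f:X\to M$ with $\gamma f\circ u={\rm Id}_{\gamma M}$. By (iii), $u\circ\gamma f=\gamma g$ for some endomorphism $g$ of $X$. Then $\gamma g\circ u=u$, so $g$ is an endomorphism of the pair $(X,u)$. It is therefore surjective, and so bijective. It follows that $\gamma f$ is invertible. After adding a projective summand to $X$ we may assume that $f$ is surjective. This gives an exact sequence
\begin{equation}\label{precover}
0\to W\to X\to M\to0,\qquad X\in\lW,\quad W\in\W.
\end{equation}

Next embed $M$ into $W_0\in\W$, and take a sequence $0\to W_1\to X_1\to W_0/M\to0$ as in \eqref{precover}. The pullback of $W_0\to W_0/M\leftarrow X_1$ gives $0\to M\to Y\to X_1\to0$, where $Y$ is an extension of $W_0$ by $W_1$. So $Y\in\W$. If $M\in(\lW)^\perp$, this sequence splits and $M\in\W$.
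\end{proof}

\begin{lemma}\label{verdier}
Let $\W$ be admissible, $X\in\lW$, and $\T=D^b(A\md)/\thick\W$. Then

$(1)$ $\Ext_A^i(X,\W)=0$ for all $i\ge1;$

$(2)$ the modules which vanish in $\T$ are those in $\W;$

$(3)$ $\sHom_A(X,Y)\cong\Hom_\T(X,Y)$ for every module $Y$.
\end{lemma}

\begin{proof}
(1) Let $i\ge2$ and $W\in\W$. A class in $\Ext^i_A(X,W)$ is killed by some monomorphism $W\to W'$, and we may enlarge $W'$ so that $W'\in\W$. The class then comes from $\Ext^{i-1}_A(X,W'/W)$. Use induction.

(2) By \cite[Theorem 1]{KS13}, $\thick\W\cap A\md=\W$ for every thick class $\W$ containing $A$.

(3) In the singularity category $D_{\rm sg}=D^b(A\md)/\thick A$, every object is $\Sigma^nM$ for some module $M$ and some $n\ge1$, and
\[\Hom_{D_{\rm sg}}(X,Y)=\varinjlim_n\sHom_A(\Omega^nX,\Omega^nY)\]
(\cite{KV87}, \cite{Buc}). Since $\Ext^{>0}_A(X,A)=0$, the transition maps are bijective. Thus $\Hom_{D_{\rm sg}}(X,Y)=\sHom_A(X,Y)$. By (1) the same holds for $\Omega^nX$, which lies in $\lW$.

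By (2), an object in the image of $\thick\W$ has the form $\Sigma^nW$ with $W\in\W$. We have $\Hom_{D_{\rm sg}}(X,\Sigma^nW)=\sHom_A(\Omega^nX,W)$, and this is zero because $\Ext^1_A(\Omega^nX,\Omega W)=0$. So $X$ is left orthogonal to the image of $\thick\W$, and passing from $D_{\rm sg}$ to $\T$ does not change the morphisms out of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{small}}

Note first that (2) holds as soon as $\W$ is admissible and $(\lW,\W)$ is a complete cotorsion pair. Indeed, this pair is hereditary by Lemma \ref{verdier}(1). Also $\lW\cap\W$ is the class of projective modules, since $\W$ is closed under syzygies.

\vskip5pt
$(1)\Rightarrow(2)$: Let $(\C,\F,\W)$ be a Hovey triple. We check the hypotheses of Proposition \ref{approx} for $\gamma:A\md\to\mathsf{Ho}$. Condition (i) follows from the completeness of the two cotorsion pairs. Condition (ii) holds since every Hom-module of $\mathsf{Ho}$ is a quotient of $\Hom_A(X,Y)$ for some $X\in\C$ and $Y\in\F$.

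For (iii), let $X\in\lW\subseteq\C$, and let $j:Y\to Y'$ be a fibrant replacement. A morphism $\gamma X\to\gamma Y$ has the form $(\gamma j)^{-1}\gamma f$ with $f:X\to Y'$. Extend $j$ to an epimorphism $\pi:Y\oplus P\to Y'$ with $P$ projective. Since $\gamma\pi$ is invertible, ${\rm Ker}\,\pi\in\W$. So $f$ lifts through $\pi$, and the first component of a lift induces the given morphism.

\vskip5pt
$(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)$ are clear.

\vskip5pt
$(3)\Rightarrow(2)$: A minimal left $\W$-approximation of a module $M$ is injective, and its cokernel lies in $\lW$ by Wakamatsu's Lemma (see \cite{AR91}). In particular $(\lW)^\perp=\W$. Pushing out $0\to\Omega M\to P\to M\to0$ along such an approximation of $\Omega M$ gives a sequence \eqref{precover}.

\vskip5pt
$(2)\Rightarrow(4)$: Let $\T$ be as in Lemma \ref{verdier}. Every object of $\T$ is isomorphic to $\Sigma^nM$ for a module $M$ and some $n\ge0$. Moreover $\Sigma M\cong W/M$ if $M\subseteq W\in\W$. So every object is isomorphic to a module, and by \eqref{precover} to a module in $\lW$. By Lemma \ref{verdier}(3), $\T$ is equivalent to the stable category of $\lW$. This proves (4).

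\vskip5pt
$(4)\Rightarrow(2)$: Apply Proposition \ref{approx} to $A\md\to\T$, using Lemma \ref{verdier}.

\vskip5pt
A Hovey triple is determined by $\F$ and $\W$. So the stated map is injective, and it is surjective by Theorem \ref{gil}$(1')$. Finally, all these triples have the same homotopy category as the triple in (2), namely the stable category of $\lW$. \hfill$\square$

\subsection{Consequences}

\begin{corollary}\label{consequences}
The four assertions of Corollary {\rm B} hold.
\end{corollary}

\begin{proof}
(1) The duality $D$ turns a Hovey triple $(\C,\F,\W)$ into the Hovey triple $(D\F,D\C,D\W)$ over $A^{\rm op}$. By Theorem \ref{small} for $A^{\rm op}$, the pair $(\W,\W^\perp)$ is a complete cotorsion pair. Now Theorem \ref{gil}(1), applied to $(\C,\F\cap\W)$, returns the given triple.

(2) We may assume that $A$ is not simple. Both $\lW$ and $\W$ are closed under $\Sigma^{\pm1}$, and $\sHom_A(\lW,\W)=0$. As $A$ is symmetric, $\sHom_A(W,X)\cong D\sHom_A(X,\Omega W)$, so also $\sHom_A(\W,\lW)=0$. By \eqref{precover}, each module is therefore stably the sum of a module in $\lW$ and a module in $\W$. Hence each simple module lies in one of these classes. There are no extensions between the two classes and $A$ is connected, so all simple modules lie in the same class. Since $\W\ne A\md$, we get $\lW=A\md$. Thus $\W$ is the class of projective-injective modules, and $\C=\F=A\md$.

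(3) The class $\lW$ is contravariantly finite and resolving. It contains a non-free module $X$, and $\Ext^{>0}_R(X,R)=0$ forces $X$ to have infinite projective dimension. By Takahashi \cite[Theorem 1.4]{Tak11}, a contravariantly finite resolving subcategory containing such a module is either $R\md$, or the class of maximal Cohen--Macaulay modules with $R$ Cohen--Macaulay. In both cases $\lW$ contains a syzygy of the residue field, so $R$ is Gorenstein. Then $\lW$ is the class of maximal Cohen--Macaulay modules, whose right orthogonal is the class of modules of finite projective dimension (\cite{Buc}).

(4) By \cite[Theorem 1]{BK08}, $A$ is virtually Gorenstein if and only if the thick subcategory of $A\md$ generated by $A\oplus DA$ is covariantly finite. Apply $(3)\Leftrightarrow(4)$ of Theorem \ref{small}.
\end{proof}

\section{\bf Hovey triples without hereditary replacement}

\subsection{The setting and the main result}\label{setting}

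Let $k$ be a field, $\otimes=\otimes_k$, and $N$ a finite-dimensional selfinjective algebra. For $e\ge2$ put
\[E=k[x,y]/(x^e,y^e),\qquad A=E\otimes N.\]
Then $A$ is selfinjective and $E$ is central in $A$. For an $A$-module $Y$, let $\overline Y$ be the $N$-module $\Hom_E(k,Y)$. Fix finite-dimensional $N$-modules $P,P',G$ such that

\vskip5pt
(H1) $P$ and $P'$ are periodic, $\Ext^1_N(P',P)=0$, and $\tExt^*_N(P',P)\ne0$;

(H2) $\tExt^*_N(P',G)=0=\tExt^*_N(G,P)$.

\vskip5pt
\noindent For Theorem C one takes $P'=P$ and $G=0$. The general case is needed in \S5.

\begin{theorem}\label{big}
There is a cofibrantly generated Hovey triple $(\C,\F,\W)$ in $A\Md$ with the following properties.

$(1)$ Each $Y\in\W$ is free over $E$ and satisfies $\tExt^*_N(G,\overline Y)=0$.

$(2)$ Every Hovey triple $(\C',\F',\W)$ has $\Ext^2_A(\C'\cap\W,\F'\cap\W)\ne0$. In particular, $(\C,\F,\W)$ has no hereditary replacement.
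\end{theorem}

\subsection{Two cohomology theories}

For an $E$-module $L$, an $N$-module $M$ and an $A$-module $Y$, adjunction gives
\begin{equation}\label{shapiro}
\tExt^*_A(E\otimes M,Y)\cong\tExt^*_N(M,Y),\qquad
\tExt^*_A(L\otimes N,Y)\cong\tExt^*_E(L,Y).
\end{equation}
If $Y$ is free over $E$, then
\begin{equation}\label{freecase}
\tExt^*_A(L\otimes M,Y)\cong\tExt^*_N(M,\Hom_E(L,Y)).
\end{equation}
Indeed, a complete injective resolution $I$ of $Y$ is then contractible over $E$. So $\Hom_E(L,I)$ is a complete injective resolution of the $N$-module $\Hom_E(L,Y)$.

Put $U=E/(x)\oplus E/(x^{e-1})$. The sum of the exact sequences
\[0\to E/(x^{e-1})\xrightarrow{\,x\,}E\to E/(x)\to0,\qquad
0\to E/(x)\xrightarrow{x^{e-1}}E\to E/(x^{e-1})\to0\]
is an extension $0\to U\to E^2\to U\to0$. Let $\xi\in\Ext^1_E(U,U)$ be its class. Define $U'$ and $\xi'$ in the same way from $y$. The module $U'$ is induced from $k[y]/(y^e)$, and $U$ is injective over this subalgebra. Hence
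\begin{equation}\label{transversal}
\Ext^i_E(U',U)=0\qquad(i\ge1).
\end{equation}

Choose an even common period $d$ of $P$ and $P'$. Let $\sigma\in\Ext^d_N(P,P)$ and $\sigma'\in\Ext^d_N(P',P')$ be the classes of $d$-fold extensions with projective middle terms. They are invertible in the stable category. Put
\[X=U\otimes P,\quad X'=U'\otimes P',\qquad
H^*(Y)=\tExt^*_A(X,Y),\quad H'^*(Y)=\tExt^*_A(X',Y).\]
Precomposition makes $H^*(Y)$ a graded $k[\xi,\sigma]$-module, and $H'^*(Y)$ a graded $k[\xi',\sigma']$-module. These actions commute with the maps in the long exact sequences.

\begin{lemma}\label{basic}
The following statements hold, and so do their primed versions.

$(1)$ If $Y$ is free over $E$, then $\sigma$ acts bijectively on $H^*(Y)$.

$(2)$ If $Y$ is free over $E$ and $H^1(Y)=0$, then $\xi^dH^*(Y)=0$.

$(3)$ For a finite-dimensional $E$-module $L$ and a finite-dimensional $N$-module $M$,
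\[H^*(L\otimes M)[\sigma^{-1}]\cong\Ext^*_E(U,L)\otimes\tExt^*_N(P,M),\]
with $\xi$ acting on the first factor.
\end{lemma}

\begin{proof}
(1) By \eqref{shapiro}, $\tExt^*_A(-,Y)$ vanishes on the middle terms of the extension $U\otimes\sigma$.

(2) By (1), $H^i(Y)=0$ whenever $i\equiv1\pmod d$. In each degree, $\xi^d$ factors through one of these groups.

(3) The localization depends only on large degrees, where Tate cohomology is ordinary cohomology. So this follows from the K\"unneth formula and the equality $\Ext^*_N(P,M)[\sigma^{-1}]=\tExt^*_N(P,M)$.
\end{proof}

\subsection{The trivial objects}

Let $\W$ be the class of $A$-modules $Y$ satisfying

\vskip5pt
(W1) $Y$ is free over $E$, and $\tExt^*_N(G,\overline Y)=0$;

(W2) each element of $H^*(Y)$ is killed by a power of $\xi$;

(W3) for each $i\in\mathbb Z$, the endomorphism $(a_m)\mapsto(a_m-\xi'a_{m+1})$ of $\prod_{m\ge0}H'^{\,i-m}(Y)$ is bijective.

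\vskip5pt
\noindent Note that (W3) holds if a power of $\xi'$ annihilates $H'^*(Y)$.

Put $G_1=k\otimes(N\oplus G)$. Let $Q$ be the homotopy colimit of $X'\xrightarrow{\xi'}\Sigma X'\xrightarrow{\Sigma\xi'}\Sigma^2X'\to\cdots$ in $A\sMd$. By \eqref{shapiro}, \eqref{freecase} and the triangle defining $Q$,
\begin{equation}\label{orth}
{\rm(W1)}\iff\tExt^*_A(G_1,Y)=0,\qquad{\rm(W3)}\iff\tExt^*_A(Q,Y)=0.
\end{equation}

\begin{lemma}\label{Wthick}
The class $\W$ is thick and contains the projective modules. It also contains $B=E\otimes P$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{orth} and the fact that the $\xi$-power torsion modules form a Serre class. Since $\overline B\cong P$, the module $B$ satisfies (W1) by (H2). Since $E$ is selfinjective, Lemma \ref{basic}(1) and (3) show that $\xi$ and $\xi'$ act as zero on $H^*(B)$ and $H'^*(B)$.
\end{proof}

\subsection{The two cotorsion pairs}

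For an $A$-module $Y$ put $\Phi^*(Y)=H'^*(Y)[\sigma'^{-1}]$, and let
\[\alpha^*_Y:\Phi^*(Y)\longrightarrow\Phi^*(Y)[\xi'^{-1}]\]
be the localization map. This is a morphism of cohomological functors which commute with direct limits. Define
\[\C=\{Y\mid\alpha^0_Y\text{ is surjective and }\alpha^1_Y\text{ is injective}\}.\]

\begin{lemma}\label{pairC}
$(\C,\C^\perp)$ is a complete cotorsion pair generated by a set, and $\C^\perp\subseteq\W$.
\end{lemma}

\begin{proof}
Let $0\to Y_1\to Y\to Y_2\to0$ be exact with $Y_1,Y_2\in\C$. Apply $\alpha$ to the exact sequence
\[\Phi^0(Y_1)\to\Phi^0(Y)\to\Phi^0(Y_2)\to\Phi^1(Y_1)\to\Phi^1(Y)\to\Phi^1(Y_2).\]
The two Four Lemmas show that $\alpha^0_Y$ is surjective and $\alpha^1_Y$ is injective. So $\C$ is closed under extensions. The first assertion now follows from Lemma \ref{kernel}, applied to $\Theta Y={\rm Coker}\,\alpha^0_Y\oplus{\rm Ker}\,\alpha^1_Y$.

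\vskip5pt
{\bf Claim 1.} $\Sigma^iG_1\in\C$ for all $i\in\mathbb Z$.

By Lemma \ref{basic}(3) and (H2), $\Phi^*(G_1)=0$.

\vskip5pt
{\bf Claim 2.} $\Sigma^iQ\in\C$ for all $i\in\mathbb Z$.

The extension
\begin{equation}\label{bock}
0\to X'\to E^2\otimes P'\to X'\to0
\end{equation}
which defines $\xi'$ splits over $N$. So by \eqref{shapiro}, $\tExt^*_A(E\otimes P',-)$ kills the maps in the sequence defining $Q$. As $E\otimes P'$ is finite-dimensional, $\tExt^*_A(E\otimes P',Q)=0$. By \eqref{bock}, $\xi'$ then acts bijectively on $H'^*(Q)$. Hence $\alpha^*_Q$ is bijective.

\vskip5pt
{\bf Claim 3.} $X\in\C$.

By Lemma \ref{basic}(3) and \eqref{transversal}, $\Phi^*(X)\cong\Hom_E(U',U)\otimes\tExt^*_N(P',P)$, and $\xi'$ acts as zero. So the target of $\alpha^*_X$ is zero. Also $\Phi^1(X)=0$ by (H1).

\vskip5pt
Let $V\in\C^\perp$. By Claims 1 and 2 and \eqref{orth}, $V$ satisfies (W1) and (W3). By Claim 3, $H^1(V)=0$. So $V$ satisfies (W2), by Lemma \ref{basic}(2).
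\end{proof}

\begin{lemma}\label{pairS}
A module $Y$ lies in $\C\cap\W$ if and only if it satisfies {\rm(W1)}, {\rm(W2)} and $H'^1(Y)=0$. Consequently $(\C\cap\W,(\C\cap\W)^\perp)$ is a complete cotorsion pair generated by a set.
\end{lemma}

\begin{proof}
We may assume that $Y$ is free over $E$. Then $\Phi^*(Y)=H'^*(Y)$, and this $k[\xi']$-module is periodic of period $d$.

If $H'^1(Y)=0$, then $\xi'^dH'^*(Y)=0$. So (W3) holds, the target of $\alpha_Y^*$ is zero, and $Y\in\C$.

Conversely, let $Y\in\C\cap\W$. Since $\alpha_Y^0$ is surjective and $\xi'$ is bijective on the target, $\alpha_Y^1$ is surjective. Thus $\alpha^1_Y$ is bijective, and by periodicity so is $\alpha_Y^{1-md}$ for every $m$. Therefore all maps in the tower
\[\cdots\xrightarrow{\xi'^d}H'^{\,1-2d}(Y)\xrightarrow{\xi'^d}H'^{\,1-d}(Y)\xrightarrow{\xi'^d}H'^1(Y)\]
are bijective, and its limit is $H'^1(Y)$. This limit is the kernel of the map in (W3) for $i=1$. Hence it is zero.

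The class $\C\cap\W$ contains $A$ and is closed under extensions. By what we have just proved, Lemma \ref{kernel} applies with
$\Theta Y=\tExt^*_A(G_1,Y)\oplus H^*(Y)[\xi^{-1}]\oplus H'^1(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{big}}

Put $\F=(\C\cap\W)^\perp$. By Lemmas \ref{recognition}, \ref{Wthick}, \ref{pairC} and \ref{pairS}, $(\C,\F,\W)$ is a cofibrantly generated Hovey triple. It satisfies (1) by construction.

To prove (2), let $(\C',\F',\W)$ be a Hovey triple. Put $\cS=\C'\cap\W$ and $\V=\F'\cap\W$, and suppose that $\Ext^2_A(\cS,\V)=0$. Since $\cS=\W\cap{}^\perp\V$ and $\V=\W\cap\cS^\perp$, the class $\cS$ is closed under $\Omega$ and the class $\V$ is closed under $\Sigma$. Being halves of cotorsion pairs, both are closed under extensions and stable isomorphisms, $\cS$ is closed under coproducts, and $\V$ is closed under products.

\vskip5pt
{\bf Claim 1.} There is an $m$ such that $\xi^mH^*(V)=0$ for all $V\in\V$.

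Otherwise, for each $m\ge0$ there are $V_m\in\V$ and a homogeneous element $a_m\in H^*(V_m)$ with $\xi^ma_m\neq0$. By periodicity we may assume that $a_m$ has non-negative degree. Replacing $V_m$ by a suspension, we may assume that it has degree $0$. Then no power of $\xi$ kills $(a_m)\in H^0(\prod_mV_m)$. This contradicts (W2) for $\prod_mV_m\in\V$.

\vskip5pt
{\bf Claim 2.} There is an $m$ such that $\xi'^mH'^*(S)=0$ for all $S\in\cS$.

Otherwise, using periodicity and $\Omega$, we find for each $m\ge0$ a module $S_m\in\cS$ and an element $b_m\in H'^{\,-m}(S_m)$ with $\xi'^mb_m\ne0$. Put $S=\bigoplus_mS_m\in\cS$, so that $H'^*(S)=\bigoplus_jH'^*(S_j)$. By (W3) there are $a_m\in H'^{\,-m}(S)$ with
\[a_m-\xi'a_{m+1}=b_m\qquad(m\ge0).\]
Project these equations to $H'^*(S_j)$. By (W3) for $S_j$ they have a unique solution there, namely $\xi'^{\,j-m}b_j$ for $m\le j$ and $0$ for $m>j$. So the $j$-th component of $a_0$ is $\xi'^jb_j\ne0$ for every $j$. This is impossible in a direct sum.

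\vskip5pt
{\bf Claim 3.} $\tExt^*_N(P,V)=0$ for $V\in\V$, and $\tExt^*_N(P',S)=0$ for $S\in\cS$.

Let $Y$ lie in the triangulated subcategory of $A\sMd$ generated by $V$. It is a finite iterated extension of shifts of $V$, so $\Sigma^nY\in\V$ for $n\gg0$. Hence the power of $\xi$ in Claim 1, which does not depend on $Y$, annihilates $H^*(Y)$. By Lemma \ref{nilpotence}, $\tExt^*_N(P,V)=0$. The second assertion follows in the same way from Claim 2, using $\Omega^n$ in place of $\Sigma^n$.

\vskip5pt
Finally, consider $B=E\otimes P\in\W$. There is an exact sequence $0\to V\to S\to B\to0$ with $V\in\V$ and $S\in\C'$. As $\W$ is thick, $S\in\cS$. By Claim 3 and \eqref{shapiro}, $\Ext^1_A(B,V)=0$. So $B$ is a direct summand of $S$, and Claim 3 gives
\[0=\tExt^*_N(P',B)\cong E\otimes\tExt^*_N(P',P).\]
This contradicts (H1). \hfill$\square$

\subsection{Examples}

Let $kC_n/J^t$ denote the path algebra of the oriented cycle with $n$ vertices modulo the paths of length $t$. Let $D_{2p}$ be the dihedral group of order $2p$.

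\begin{corollary}\label{groups}
The category $A\Md$ has a cofibrantly generated Hovey triple without hereditary replacement in each of the following cases.

$(1)$ $A=(kC_n/J^t)[x,y]/(x^e,y^e)$ with $n,t,e\ge2$.

$(2)$ $k$ has characteristic $p>0$ and $A=k[(\mathbb Z/p)^2\times\Gamma_0]$, where $\Gamma_0=D_{2p}$ for $p$ odd and $\Gamma_0=SL_2(\mathbb F_3)$ for $p=2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{big} with $P'=P$ and $G=0$. In (1), any simple module $P$ is periodic, and it has no self-extensions since $n\ge2$. In (2), take $e=p$, $N=k\Gamma_0$ and $P=k$. The Sylow $p$-subgroups of $\Gamma_0$ are cyclic or quaternion, so $k$ is periodic. The abelianization of $\Gamma_0$ has order prime to $p$, so $\Ext^1_N(k,k)=0$.
\end{proof}

\begin{example}
Take $n=t=e=2$. Then $\dim A=16$, and an $A$-module is a $2$-periodic complex over $E=k[x,y]/(x^2,y^2)$. For a complex $Y$ of free $E$-modules, $H^*(Y)$ and $H'^*(Y)$ consist of two copies of the cohomology of $Y/xY$ and of $Y/yY$, respectively. The operators $\xi$ and $\xi'$ are given by the Bockstein maps. So $Y$ is trivial precisely when the first Bockstein is locally nilpotent and the second satisfies (W3).
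\end{example}

\begin{remark}
Some hypothesis on $N$ is needed. Suppose that $A$ is the group algebra of a finite $p$-group in characteristic $p$. Then $\Omega Y$ is stably isomorphic to $\Omega k\otimes Y$, which has a finite filtration with factors $Y$. So every cotorsion pair in $A\Md$, and hence every Hovey triple, is hereditary.
\end{remark}

\section{\bf Intrinsically exceptional Hovey triples}

\subsection{When non-exceptional implies hereditary}

\begin{proposition}\label{criterion}
Let $A$ be a finite-dimensional selfinjective algebra, and $(\C,\F,\W)$ a Hovey triple in $A\Md$. Suppose that for each $W\in\W$ there is an exact sequence
\[0\to K\to Z\to W\to0\qquad\text{with}\quad\tExt^*_A(K,\W)=0=\tExt^*_A(\W,Z).\]
If the triple is not exceptional, then $\Ext^2_A(\C\cap\W,\F\cap\W)=0$.
\end{proposition}

\begin{proof}
Let $S\in\C\cap\W$ and $V\in\F\cap\W$, and take such a sequence $0\to K\to Z\to S\to0$. Since $K\in\lW\subseteq\C$, we have $Z\in\C$. Also $Z\in\W^\perp\subseteq\F$. As the triple is not exceptional, there is an exact sequence
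\[0\to Z_1\to T\xrightarrow{\ \pi\ }Z\to0,\qquad Z_1\in\C\cap\F,\quad T\in\C\cap\F\cap\W.\]
Since $\Ext^1_A(Z_1,V)=0$, the map $\pi^*:\Ext^2_A(Z,V)\to\Ext^2_A(T,V)$ is injective. But $\sHom_A(T,Z)=0$, so $\pi^*=0$. Hence $\Ext^2_A(Z,V)=0$. Since $\Ext^1_A(K,V)=0$, it follows that $\Ext^2_A(S,V)=0$.
\end{proof}

\subsection{Three orthogonal classes}

From now on $N=kC_3/J^3$, $E=k[x,y]/(x^2,y^2)$ and $A=E\otimes N$. An $N$-module is a diagram
\[M_0\xrightarrow{a}M_1\xrightarrow{b}M_2\xrightarrow{c}M_0\]
in which any three consecutive maps compose to zero. An $A$-module is such a diagram of $E$-modules.

For $i\in\mathbb Z/3$, let $M_{i,l}$ be the uniserial $N$-module with top $S_i$ and length $l$. Every $N$-module is a direct sum of copies of these. One has $\Omega S_i=M_{i+1,2}$ and $\Omega M_{i+1,2}=S_i$. Put
\[\U_i={\rm Add}(N\oplus S_i\oplus M_{i+1,2}),\qquad
\K_i=\{Y\in A\Md\mid Y\text{ is free over }E,\ \overline Y\in\U_i\}.\]
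Let $M$ be indecomposable and non-projective. Then $\sHom_N(S_i,M)\neq0$ if and only if ${\rm soc}\,M=S_i$, and $\Ext^1_N(S_i,M)\ne0$ if and only if ${\rm top}\,M=S_{i+1}$. Both groups vanish exactly for $M=S_{i-1}$ and $M=M_{i,2}$. As $S_i$ has period $2$, we get for every $N$-module $M$
\begin{equation}\label{cyclic}
\tExt^*_N(S_i,M)=0\iff M\in\U_{i-1}.
\end{equation}
In particular $\tExt^*_N(\U_i,\U_{i-1})=0$.

\begin{lemma}\label{three}
$(1)$ $\tExt^*_A(\K_i,\K_{i-1})=0$ for all $i\in\mathbb Z/3$.

$(2)$ Each $A$-module $Y$ which is free over $E$ admits an exact sequence $0\to K\to Z\to Y\to0$ with $K\in\K_1$ and $Z\in\K_2$.
\end{lemma}

\begin{proof}
(1) Let $Y\in\K_i$ and $Y'\in\K_{i-1}$, and put $\mathfrak n=(x,y)$. Since $Y$ is free over $E$, multiplication by $xy$ gives $Y/\mathfrak nY\cong\overline Y$. Each factor of the finite filtration $(\mathfrak n^jY)_j$ is therefore a finite sum of copies of $k\otimes\overline Y$. By \eqref{freecase} and \eqref{cyclic},
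\[\tExt^*_A(k\otimes\overline Y,Y')\cong\tExt^*_N(\overline Y,\overline{Y'})=0.\]

(2) For an $N$-module $M$, let $\kappa M$ be the $2$-periodic complex $M_0\xrightarrow{ba}M_2\xrightarrow{c}M_0$. The functor $\kappa$ is exact. Checking the nine indecomposable modules, one sees that $\kappa M$ is acyclic if and only if $M\in\U_1$. One also sees that $M\in\U_2$ whenever $a$ is bijective.

Consider the $A$-module
\[Y^\flat=(Y_0\xrightarrow{\rm Id}Y_0\xrightarrow{ba}Y_2\xrightarrow{c}Y_0)\]
and the homomorphism $({\rm Id},a,{\rm Id}):Y^\flat\to Y$. Add a projective module to $Y^\flat$ to obtain an epimorphism $Z\to Y$, and let $K$ be its kernel. Then $Z\in\K_2$. The sequence $0\to K\to Z\to Y\to0$ splits over $E$. So $K$ is free over $E$, and $0\to\overline K\to\overline Z\to\overline Y\to0$ is exact.

The map $\kappa\overline{Y^\flat}\to\kappa\overline Y$ is an isomorphism, and $\kappa$ sends projective modules to acyclic complexes. Hence $\kappa\overline Z\to\kappa\overline Y$ is a quasi-isomorphism. Thus $\kappa\overline K$ is acyclic, i.e., $K\in\K_1$.
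\end{proof}

\subsection{The example}

\begin{theorem}\label{intrinsic}
Let $A=(kC_3/J^3)[x,y]/(x^2,y^2)$. The Hovey triple of Theorem {\rm\ref{big}} attached to
\[P=S_0,\qquad P'=M_{0,2},\qquad G=S_1\]
is intrinsically exceptional.
\end{theorem}

\begin{proof}
Both $P$ and $P'$ have period $2$. We have $\Ext^1_N(P',P)\cong\sHom_N(S_2,S_0)=0$. The projection $M_{0,2}\to S_0$ does not factor through the projective cover of $S_0$, so $\sHom_N(P',P)\ne0$. This is (H1). Since $P'\in\U_2$, $G\in\U_1$ and $P\in\U_0$, condition (H2) follows from \eqref{cyclic}.

Let $(\C,\F,\W)$ be the resulting triple. By Theorem \ref{big}(1) and \eqref{cyclic}, $\W\subseteq\K_0$. By Lemma \ref{three}(1),
\[\tExt^*_A(\K_1,\W)=0=\tExt^*_A(\W,\K_2).\]
So by Lemma \ref{three}(2), every Hovey triple $(\C',\F',\W)$ satisfies the hypothesis of Proposition \ref{criterion}. If it were not exceptional, we would have $\Ext^2_A(\C'\cap\W,\F'\cap\W)=0$. This contradicts Theorem \ref{big}(2).
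\end{proof}

\section{\bf Appendix}

\subsection{Continuity of $\delta$-functors}

Keep the notation of \S3. Since $R$ is complete, inverse limits are exact on systems of finitely generated $R$-modules (\cite{Jen72}).

\begin{lemma}\label{continuity}
Let $(H^i)$ be an exact $\delta$-functor from $A\md$ to $R\md$, and put $H=H^0$. Let $(K_\lambda)$ be a nonempty chain of submodules of $Y\in A\md$, with intersection $K$. Then $H(Y/K)\to\varprojlim_\lambda H(Y/K_\lambda)$ is bijective.
\end{lemma}

\begin{proof}
Let $t\in\m$, and choose $c$ such that $t$ acts injectively on $Y'=t^cY$. The tower $(t^nY)_{n\ge c}$ is isomorphic to the tower $\cdots\xrightarrow{t}Y'\xrightarrow{t}Y'$. So $\varprojlim_nH^i(t^nY)=0$ for each $i$, by Krull's intersection theorem. Passing to the limit in the long exact sequences of $0\to t^nY\to Y\to Y/t^nY\to0$ gives $H(Y)\cong\varprojlim_nH(Y/t^nY)$. Applying this successively to generators of $\m$, we obtain
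\begin{equation}\label{formal}
H(Y)\cong\varprojlim_nH(Y/\m^nY)\qquad\text{for all }Y\in A\md.
\end{equation}

Since $Y/\m^nY$ has finite length, there is a $\lambda_n$ for which $K_{\lambda_n}+\m^nY$ is the smallest of the modules $K_\lambda+\m^nY$. We may take the $K_{\lambda_n}$ decreasing. Their intersection lies in $\bigcap_n(K_\lambda+\m^nY)=K_\lambda$ for every $\lambda$, so it is $K$. By Chevalley's Lemma \cite{Che43}, a decreasing sequence of submodules of $Y/K$ with zero intersection tends to zero $\m$-adically. So for each $n$ we have $K_\lambda+\m^nY=K+\m^nY$ for all sufficiently small $K_\lambda$. Using \eqref{formal} twice,
\[\varprojlim_\lambda H(Y/K_\lambda)\cong\varprojlim_n\varprojlim_\lambda H(Y/(K_\lambda+\m^nY))
\cong\varprojlim_nH(Y/(K+\m^nY))\cong H(Y/K).\qedhere\]
\end{proof}

\subsection{Uniform nilpotence}

Keep the notation of \S4.

\begin{lemma}\label{nilpotence}
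Let $Y$ be an $A$-module and $m\ge1$. Suppose that $\xi^{2m}H^*(Y')=0$ for every $Y'$ in the triangulated subcategory of $A\sMd$ generated by $Y$. Then $\tExt^*_N(P,Y)=0$. The same holds with $\xi',H',P'$ in place of $\xi,H,P$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first assertion. Put $L=E/(x)$. It has the free resolution
\[\cdots\xrightarrow{\,x\,}E\xrightarrow{x^{e-1}}E\xrightarrow{\,x\,}E.\]
Let $F$ be the subcomplex in homological degrees $0,\dots,2m$. Then $L\otimes_EF$ has zero differential, so
\[L\otimes_EF=\bigoplus_{i=0}^{2m}L[i],\]
and its homology in degrees $0\le i\le2m$ is $\Tor^E_i(L,L)$.

Let $\eta:L\to L[2m]$ be the component of $\xi^{2m}$ at the summand $L$ of $U$. Up to sign, it is the class of a $2m$-fold extension $0\to L\to E\to\cdots\to E\to L\to0$. On homology in degree $2m$, the morphism $\eta\otimes_EF$ induces the iterated connecting map
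\[L=\Tor^E_{2m}(L,L)\longrightarrow\Tor^E_0(L,L)=L.\]
This map is injective because the middle terms are free, and hence it is bijective. Therefore the composite
\begin{equation}\label{retract}
L[2m]\hookrightarrow L\otimes_EF\xrightarrow{\ \eta\otimes F\ }(L\otimes_EF)[2m]\twoheadrightarrow L[2m]
\end{equation}
is an isomorphism in $D^b(E\md)$.

Since $E$ is central in $A$, the functors $-\otimes_EF$ and $\Hom_E(F,-)$ are adjoint endofunctors of $D^b(A\Md)$. They preserve bounded complexes of projective modules, so they induce adjoint functors on $A\sMd$. The complex $Y'=\Hom_E(F,Y)$ is bounded, and its terms are copies of $Y$. So it lies in the triangulated subcategory generated by $Y$. By hypothesis, $\tExt^*_A(-,Y')$ kills $\eta\otimes P$. By adjunction, $\tExt^*_A(-,Y)$ kills $(\eta\otimes_EF)\otimes P$.

Now apply $\tExt^*_A(-\otimes P,Y)$ to the isomorphism \eqref{retract}. It follows that $\tExt^*_A(L\otimes P,Y)=0$. The ideals $x^jE$ form a finite filtration of $E$ with factors $L$. Hence $\tExt^*_A(E\otimes P,Y)=0$, which is the assertion by \eqref{shapiro}.
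\end{proof}

\end{document}
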